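# Mean-Square Stability of the Mathieu Equation with Colored Noise Forcing is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how hard it is to decide the mean-square stability of a linear differential equation whose parameters are forced by filtered white noise. For white noise itself, a Hurwitz test on a small matrix suffices. For colored noise we prove that the problem, posed with a prescribed stability margin, is PSPACE-complete. This is already true for the damped Mathieu equation in one unknown, and that case remains NP-hard when all numbers are written in unary. The upper bound comes from an explicit error estimate for the truncated ladder hierarchy, valid at every noise amplitude. The lower bound comes from designing a power spectrum for which the histories that dominate the second moment must solve a reconfiguration problem.

**Subject Class:** Primary: 93E15; Secondary: 68Q17, 60H10, 34F05.

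## 1 Introduction

### 1.1 The Exact Stability Problem for Colored Noise

We study the stochastically forced Mathieu equation
$$\ddot x+\gamma\dot x+(\omega_0^2+\varepsilon f(t))x=0,\tag{1}$$
and, more generally, the system
$$\dot{\mathbf x}=(A_0+\varepsilon f(t)A_1)\mathbf x,\qquad \mathbf x\in\mathbb R^N.\tag{2}$$
The forcing is the output of a filter of order $n$:
$$ds=Hs\,dt+B^{1/2}dW,\qquad s(0)=0,\qquad f=\langle a,s\rangle .\tag{3}$$
We always assume that $H$ is Hurwitz, $B$ is symmetric and positive semidefinite, and $(H,B)$ is controllable. If $\Phi(t)$ is the fundamental matrix of (2), we set
$$\Lambda=\limsup_{t\to\infty}\frac1t\log\mathbb E\|\Phi(t)\|^2 .$$
All second moments decay if $\Lambda<0$, and some are unbounded if $\Lambda>0$.

For white noise the second moments satisfy a closed linear system, and stability is decidable in polynomial time. For colored noise they belong to an infinite hierarchy. Exact criteria are known when $A_0,A_1$ generate a solvable Lie algebra [16], but this excludes (1). In general one describes $\Lambda$ as a principal eigenvalue [2], expands in $\varepsilon$ [3, 15], or truncates a hierarchy [3, 5].

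Our starting point is the work of Blass and Romero [3]. Using ladder operators, they expand the moment exponents of (2) in $\varepsilon$ and express the second-order term through the power spectrum. For larger $\varepsilon$ they compute with a truncated hierarchy. This leaves a basic question: is there a tractable criterion that decides stability without assuming that the noise is a small perturbation? We answer it in the sense of computational complexity.

**Definition 1.** An instance of the *stability problem* consists of rational data $A_0,A_1,\varepsilon,H,B,a$ and a rational margin $\varrho>0$, with the promise that $|\Lambda|\ge\varrho$. The task is to find the sign of $\Lambda$.

**Theorem 1.**

(a) *The stability problem is in PSPACE.*

(b) *It is PSPACE-hard under polynomial-time many-one reductions, even for the Mathieu equation (1) with $\gamma>0$, $\omega_0^2>0$ and $\varepsilon=1$.*

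(c) *Detecting instability of (1) is NP-hard even if all numerators and denominators are written in unary.*

Thus no closure scheme gives a polynomial-time stability test for (1) unless P = PSPACE. Unless NP = PSPACE, stability with a margin cannot even be certified, for all filters, by polynomial-size objects that are checkable in polynomial time. Solutions of linear matrix inequalities are objects of this kind.

Many stability questions in control are known to be hard [1, 4], including ones about Lyapunov exponents [14] and moments [11] of random matrix products. In those results the dimension of the system grows. Here the system is a single oscillator, and the difficulty lies entirely in the color of the noise. We know of no earlier hardness result for (2)–(3).

### 1.2 Ladder Operators and the Truncated Hierarchy

In §2 we truncate the hierarchy at a total of $k$ excitations of the filter. We show that its leading eigenvalue approximates $\Lambda$, with an explicit bound on the level $k$ that is needed (Theorem 2). Qualitative convergence is a matter of compactness. The explicit bound is what proves Theorem 1(a).

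### 1.3 Programming the Power Spectrum

In §§3–5 we prove parts (b) and (c). The noise is a sum of very narrow spectral lines. As usual in large deviations [8], the second moment is then governed by rare histories of the line amplitudes. A history earns twice the Floquet exponent and pays a Gaussian cost.

One line pumps the first resonance tongue, from which the oscillator is detuned. High-frequency lines restore the tuning through Kapitza's effect [12]. Their beats, amplified by further lines, contribute a quartic function of the amplitudes that we can prescribe. We choose a form of Motzkin–Straus type [13], whose maximizers represent the solutions of a constraint system. Four especially narrow lines act as a clock, which favors two given solutions in alternation. A history can collect both rewards only if the two solutions are connected, and this is PSPACE-hard to decide [10].

## 2 Convergence of the Ladder Hierarchy

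In this section we prove Theorem 1(a). Lemma 2 shows that the truncated propagators converge, Lemma 3 identifies their limit, and Theorem 2 turns this into an estimate for eigenvalues. Lemmas 1 and 3 are proved in Appendix A. The notation introduced here is used only in this section and that appendix.

**Lemma 1.** *The exponent $\Lambda$ is finite. It is unchanged if $s(0)$ has the stationary law, or if $t$ is restricted to the multiples of a fixed number.*

Let $\Sigma$ solve $H\Sigma+\Sigma H^T=-B$, and put $\Gamma_jP=A_j^TP+PA_j$. For a matrix-valued polynomial $\varphi$, the function $\mathbb E[\Phi(t)^T\varphi(s(t))\Phi(t)\mid s(0)=s]$ evolves under the operator
$$\tfrac12\operatorname{tr}(B\nabla^2)+(Hs)\cdot\nabla+\Gamma_0+\varepsilon\langle a,s\rangle\Gamma_1 .$$
The Wick map $\mathcal W=\exp(-\frac12\nabla\cdot\Sigma\nabla)$ sends monomials to Hermite polynomials. Conjugating by it gives
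$$\mathcal L=(Hs)\cdot\nabla+\Gamma_0+\varepsilon\big(\langle a,s\rangle+(\Sigma a)\cdot\nabla\big)\Gamma_1 .$$
This is the backward form of the ladder decomposition in [3]. Let $\Pi_k$ be the projection onto polynomials of degree at most $k$. Let $\mathcal L_k$ be $\Pi_k\mathcal L$ restricted to these polynomials, and let $\Lambda_k$ be the largest real part of its eigenvalues. The number $\Lambda_k$ does not depend on the linear coordinates used for $s$.

Choose coordinates in which $H+H^T\le-2\alpha I$ with $\alpha>0$. Use the Frobenius norm on matrices, and declare the monomials orthogonal with $\|s^{\mathbf j}\|^2=\mathbf j!$. Put
$$v=|\varepsilon|\,\|\Gamma_1\|(|a|+|\Sigma a|),\qquad \beta=\|\Gamma_0\|+\alpha+2v^2/\alpha,\qquad \tau=1/\beta,\qquad X_k=e^{\tau\mathcal L_k}\Pi_k .$$

**Lemma 2.** *For $k'>k$,*
$$\|X_k\|_{HS}^2\le g^2:=e^2N^2(2\beta/\alpha)^n,\qquad \|X_{k'}-X_k\|\le e\big(1+\sqrt{k+1}\big)e^{-\alpha\tau k/2}.$$

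*Proof.* Let $\mathcal N$ be the degree operator. The real part of $(Hs)\cdot\nabla$ is at most $-\alpha\mathcal N$. For $0\le t\le\tau$, conjugation by $e^{\alpha t\mathcal N/2}$ multiplies the raising and lowering terms by at most $e^{1/2}$. Hence $w(t)=e^{\alpha t\mathcal N/2}e^{t\mathcal L_k}w(0)$ satisfies
$$\tfrac12\tfrac d{dt}\|w\|^2\le-\tfrac\alpha2\langle w,\mathcal Nw\rangle+\|\Gamma_0\|\|w\|^2+e^{1/2}v\|w\|\,\|(\mathcal N+1)^{1/2}w\|\le\beta\|w\|^2 .$$
The adjoint satisfies the same estimate, so
$$\|e^{\alpha t\mathcal N/2}e^{t\mathcal L_k}\|\le e^{\beta t},\qquad\|e^{t\mathcal L_k}e^{\alpha t\mathcal N/2}\|\le e^{\beta t}.\tag4$$
The first claim follows from $\operatorname{tr}e^{-\alpha\tau\mathcal N}=N^2(1-e^{-\alpha\tau})^{-n}$.

By (4), $\|X_{k'}(I-\Pi_k)\|\le e\cdot e^{-\alpha\tau k/2}$. On the range of $\Pi_k$, the difference $\mathcal L_{k'}-\mathcal L_k$ only maps degree $k$ to degree $k+1$, and its norm is at most $v\sqrt{k+1}$. Duhamel's formula, (4) and $\tau v\le1$ give the second claim. ∎

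Thus $X_k$ converges in norm to a compact operator $X$.

**Lemma 3.** *The spectral radius of $X$ is $e^{\tau\Lambda}$, and $|\Lambda|\le\beta$.*

**Theorem 2.** *There is an absolute constant $C$ such that, for $0<\varrho\le\beta$,*
$$|\Lambda_k-\Lambda|\le\varrho\qquad\text{whenever}\qquad k\ge CN^2(2\beta/\alpha)^{n+1}(\beta/\varrho)^2 .$$

*Proof.* We use Gil's resolvent inequality [9]. If a square matrix $Y$ has $\|Y\|_{HS}\le g$, and $z$ has distance at least $d$ from its spectrum, then
$$\|(z-Y)^{-1}\|\le\sum_{j\ge0}\frac{g^j}{\sqrt{j!}\,d^{j+1}}\le\frac{\sqrt2}{d}e^{g^2/d^2}.$$
Take $d=\varrho\tau/10$. For $k$ as stated and $k'>k$, Lemma 2 gives $\|X_{k'}-X_k\|<(d/\sqrt2)e^{-g^2/d^2}$. Each of the two spectra therefore lies within distance $d$ of the other.

Let $k'\to\infty$. The spectral radius is continuous on compact operators, so $|e^{\tau\Lambda_k}-e^{\tau\Lambda}|\le d$. Since $e^{\tau\Lambda}\ge1/e$, taking logarithms proves the theorem. ∎

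*Proof of Theorem 1(a).* Solve $H^TP+PH=-I$ and use the coordinates $P^{1/2}s$. Then $1/\alpha$ and $\beta$ are at most exponential in a polynomial of the input length. The same holds for the level $k$ that gives accuracy $\varrho/2$, and for the dimension $N^2\binom{k+n}n$ of $\mathcal L_k$.

In the original coordinates each entry of $\mathcal L_k$ is a rational number computable in polynomial time. Whether $\mathcal L_k$ is Hurwitz is decided by its characteristic polynomial and the Hurwitz determinants. These can be computed in space polylogarithmic in the size of the matrix [7], with the entries generated on demand. ∎

## 3 Construction of the Filter

We now build the instances used in Theorem 1(b) and (c). Lemma 4 supplies the combinatorial problem, and Lemma 5 fixes some constants attached to the deterministic Mathieu equation. Both are proved in Appendix B. Lemma 6 shows how the combinatorial problem enters the growth rate.

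Substituting $x=e^{-\gamma t/2}\psi$ in (1), with $\varepsilon=1$, gives
$$\ddot\psi+(b_0+f(t))\psi=0,\qquad b_0=\omega_0^2-\gamma^2/4.\tag5$$
From now on $\Phi$ is the fundamental matrix of (5) and $\Lambda_\psi$ is its exponent, so that $\Lambda=\Lambda_\psi-\gamma$. We choose $\gamma$ last.

### 3.1 A Reconfiguration Problem

**Definition 2.** A *constraint system* is a finite set of *values* divided into *parts*, together with a list of *conflicts*, which are pairs of values from different parts. A *solution* selects one value from each part and contains no conflict. A *move* passes from one solution to another by changing one selection. Two values, $+$ and $-$, are marked. Given an integer $\ell$, the system is *connected* if at most $\ell$ moves lead from a solution containing $+$ to a solution containing $-$. It is *disconnected* if no sequence of moves does so.

**Lemma 4.** *Distinguishing connected from disconnected systems is PSPACE-hard if $\ell$ is written in binary, and NP-hard if $\ell$ is written in unary.*

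Fix such a system. Add four parts, each consisting of one value with no conflicts, and call these values $1,2,3,4$. Number the remaining values $5,\dots,d$, and let $m\ge5$ be the total number of parts.

### 3.2 The First Resonance Tongue

Let $M(b,v)$ be the transfer matrix over $[0,2\pi]$ of
$$\ddot\psi+\big(b+2\operatorname{Re}(ve^{2it})\big)\psi=0,$$
and write its spectral radius as $e^{2\pi\lambda(b,|v|)}$. For $\zeta>0$ put $\eta=\zeta/8$ and
$$G(b,r)=2\lambda(b,r)-r^2/\zeta-\eta b,\qquad b\ge\tfrac14,\quad r\ge0 .$$

**Lemma 5.** *There is a rational $\zeta\in(0,1)$ for which $G$ has a unique maximizer $(b_*,r_*)$, with $|b_*-1|<\frac18$ and $r_*<\zeta$. The numbers $G_*=G(b_*,r_*)$ and $\lambda_*=\lambda(b_*,r_*)$ are positive, and*
$$G_*-G(b,r)\ge C^{-1}\min\{1,(b-b_*)^2+(r-r_*)^2\}.$$
*The numbers $b_*$ and $G_*$ can be computed to $k$ bits in time polynomial in $k$.*

We fix this $\zeta$. Below, $C$ denotes constants that do not depend on the constraint system.

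### 3.3 Frequencies and Weights

Let $n_0=2(d+\ell)$. We choose integers
$$n_0\ll\delta^{-1}\ll\tau^{-1}\ll\Theta\ll K\ll\Omega_1\ll\Omega_2\ll L\ll J,$$
each a sufficiently large fixed power of the preceding one. The symbol $P(X)$ denotes a quantity bounded by a fixed power of $X$, with an exponent that does not depend on the choices made after $X$.

Choose a rational $b_0$, with denominator $\Omega_1$, such that $|b_*-b_0-\frac12|\le1/\Omega_1$. Put
$$\kappa=\frac1{2m},\qquad u=\frac8{(4m-1)\Theta},\qquad\varepsilon_0=\frac{2\eta\kappa^2K}{\Omega_1^2},\qquad g_*=G_*+\eta b_0,\qquad V_0=m(m-1).$$

We use three kinds of complex amplitudes: a pump $v$, carriers $\xi_0,\dots,\xi_d$, and couplers $y_q$. The carrier $\xi_j$ with $j\ge1$ represents the value $j$, while $\xi_0$ is a probe that reads the clock. Write $r_j=|\xi_j|^2$.

Let $(k_0,\dots,k_4)=(0,1,2,5,10)$. For $j\ge5$, let $k_j>k_{j-1}$ be the least integer for which none of the differences $k_j-k_{j'}$, $j'<j$, has occurred before. Then $k_d\le P(n_0)$. The only repeated positive differences are
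$$k_1-k_0=k_2-k_1=1,\qquad k_3-k_0=k_4-k_3=5.$$
For $q>0$ define the beat
$$h_q=\sum_{k_j-k_{j'}=q}\xi_j\bar\xi_{j'}.$$
Its weight $w_q$ is chosen as follows.

- $w_q=2$ if $q=|k_j-k_{j'}|$ for two values $j,j'$ that lie in different parts and do not conflict. In particular $w_1=w_5=2$.
- $w_q=\Theta/(4m)$ if $q=k_+-k_0$.
- $w_q=0$ otherwise.

There is a coupler $y_q$ for each $q$ with $w_q>0$. For other $q$ we set $y_q=0$, and we omit those $q$ from sums containing $1/w_q$.

For $z=(v,\xi,y)$ and $\nu_j=\Omega_2+k_j\Omega_1$, define the $2\pi$-periodic function
$$f_z(t)=2\operatorname{Re}(ve^{2it})+2\kappa K\sum_qq^2\operatorname{Re}(y_qe^{iq\Omega_1t})+\sqrt{2\kappa}\sum_j\nu_j\operatorname{Re}(\xi_je^{i\nu_jt}),\tag6$$
the cost
$$c(z)=\frac{|v|^2}\zeta+\eta\kappa|\xi|^2+\varepsilon_0\Big[\Theta r_0-ur_-+\sum_q\Big(Kq^2+\frac1{w_q}\Big)|y_q|^2\Big],\tag7$$
and the effective stiffness
$$b(z)=b_0+\kappa|\xi|^2+\frac{2\kappa^2}{\Omega_1^2}\sum_q\frac{|h_q+Kq^2y_q|^2}{q^2}.\tag8$$
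We write $c(z)=\sum_lc_l|z_l|^2$. The coefficients satisfy $1/P(\Omega_1)\le c_l\le C$.

Expanding the square in (8) gives the exact identity
$$2\lambda(b(z),|v|)-c(z)=g_*-\big[G_*-G(b(z),|v|)\big]+\varepsilon_0\Big[V(\xi)-Y(z)+\sum_q\frac{|h_q|^2}{Kq^2}\Big],\tag9$$
where
$$V(\xi)=\sum_qw_q|h_q|^2-\Theta r_0+ur_-,\qquad Y(z)=\sum_q\frac{|y_q-w_qh_q|^2}{w_q}.$$

Let $\rho_p$ be the sum of the $r_j$ over part $p$, and let $\chi=\xi_1^2\bar\xi_2+\xi_3^2\bar\xi_4$.

**Lemma 6.** *If $\vartheta=|\xi|^2-m$ satisfies $|\vartheta|\le1$, then*
$$V=V_0-\sum_p(\rho_p-1)^2-2\sum_{\rm conflicts}r_jr_{j'}+4\operatorname{Re}(\bar\xi_0\chi)-\Theta\Big(1-\frac{r_+}{4m}\Big)r_0+ur_-+O(m|\vartheta|+mr_0).$$

*Proof.* Let $\rho=\sum_p\rho_p=m+\vartheta-r_0$. The pairs of values contribute
$$\rho^2-\sum_p\rho_p^2-2\sum_{\rm conflicts}r_jr_{j'}$$
to $\sum w_q|h_q|^2$. The two repeated differences add $2r_0(r_1+r_3)+4\operatorname{Re}(\bar\xi_0\chi)$, and the pair $(0,+)$ adds $\Theta r_0r_+/(4m)$. Finally,
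$$\rho^2-\sum_p\rho_p^2=(\rho-1)^2+m-1-\sum_p(\rho_p-1)^2 .\qquad∎$$

### 3.4 The Noise

Let $\tilde z_l$ be independent complex Ornstein–Uhlenbeck processes,
$$d\tilde z_l=-\mu_l\tilde z_l\,dt+\sigma_l\,dW_l,\qquad\tilde z_l(0)=0,\qquad\sigma_l^2=\frac{\mu_l^2}{2c_l}.$$
The real and imaginary parts of $W_l$ are independent standard Brownian motions. We take each $\mu_l$ to be a power of $2$ such that, within a factor of $4$,
$$\sigma_l^2\approx\frac{\delta^2}{\varepsilon_0uJ^2}\ \text{ for }\xi_1,\dots,\xi_4,\qquad\sigma_l^2\approx\frac1{\delta\varepsilon_0uJ^2}\ \text{ for all other amplitudes}.\tag{10}$$
In particular $\mu_l,\sigma_l\le P(\Omega_1)/J$.

Set $\xi_4(t)=e^{it/J}\tilde\xi_4(t)$, and $z_l=\tilde z_l$ for all other components. Our forcing is
$$f(t)=f_{z(t)}(t).$$

This has the form (3). Each term of (6) is the real part of a complex Ornstein–Uhlenbeck process. Hence $H$ is block diagonal with $2\times2$ blocks, its eigenvalues are simple, and $B$ is diagonal and positive. The order is $O(d^2)$. Only the squares of the coefficients in (6) enter $B$, so all data are rational, with numerators and denominators at most $P(J)$.

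## 4 The Oscillator with Slowly Varying Amplitudes

This section is deterministic. Lemma 7, proved in Appendix C, shows that $b(z)$ is the stiffness felt by the oscillator. Lemma 8 bounds growth minus cost over a time window, for every history of the amplitudes.

**Lemma 7.** *Fix a constant $C_0$ and suppose that $c(z)\le C_0$. Then $|\xi|^2\le Cm$, and $(b(z),v)$ lies in a fixed compact set. For $p\in L^1(0,2\pi)$, the transfer matrix over $[0,2\pi]$ of $\ddot\psi+(b_0+f_z+p)\psi=0$ equals*
$$Q(z)^{-1}\big(M(b(z),v)+E\big)(I+E_p)\,Q(z).$$
*Here $Q$, $Q^{-1}$ and the derivative of $Q$ are bounded by $P(\Omega_2)$, and*
$$\|E\|\le\operatorname{err}(z):=\frac{P(n_0)(1+K^2|y|^2)}{\Omega_1^3}+\frac{P(\Omega_1)}{\Omega_2},\qquad\|E_p\|\le e^{C\|p\|_1}-1 .$$

Define the defect and the reward
$$D(\xi)=\max\Big\{\max_p|\rho_p-1|,\ \max_{\rm conflicts}|\xi_j\xi_{j'}|\Big\},\qquad R(\xi)=\frac{4|\chi|^2}{\Theta(1-r_+/(4m))}+ur_- .$$
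Put $\Psi=R-D^2/2$ if $D\le1$, and $\Psi=-\frac12$ otherwise. Note that $R\le C/\Theta$ when $D\le1$.

A *window* is an interval $I=[t_0,t_0+2\pi L]$ with $t_0\in2\pi\mathbb Z$. We write $\Phi_I$ for the transfer matrix of (5) across it.

**Lemma 8.** *There is a constant $C_0\ge2$ with the following property. Let $z(\cdot)$ be continuous on a window $I$. Put $z=(v,\xi,y)=z(t_0)$ and $\operatorname{osc}=\sup_I|z(t)-z|$. Then*
$$\frac1{|I|}\Big(2\log\|\Phi_I\|-\int_Ic(z(t))\,dt\Big)\le g_*+\varepsilon_0\Big(V_0+\Psi(\xi)+\frac u{100}\Big)-\frac{c(z)}4\mathbf 1_{c(z)>C_0}+P(\Omega_2)(1+|z|)\Big(\frac1L+\operatorname{osc}\Big).$$

*Proof.* Write $f=f_z+p$ on $I$, so that $|p|\le P(\Omega_2)\operatorname{osc}$. By convexity, $c(z(t))\ge c(z)-C|z|\operatorname{osc}$. Thus we may replace the integral of the cost by $|I|c(z)$.

*Large amplitudes.* Let $F$ be the antiderivative of $f_z$ with mean zero. Let $\langle F^2\rangle$ be its mean square and $k=(1+\langle F^2\rangle)^{1/2}$. Parseval's identity and (7) give $\langle F^2\rangle\le Cc(z)$. In the variables $(k\psi,\dot\psi+F\psi)$ the coefficient matrix of (5) is
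$$\begin{pmatrix}-F&k\\-(b_0+F^2+p)/k&F\end{pmatrix}.$$
Its norm has integral at most $Ck|I|+\int_I|p|$. Therefore
$$2\log\|\Phi_I\|\le C|I|\sqrt{1+c(z)}+2\int_I|p|+P(\Omega_2)(1+|z|).$$
Choose $C_0$ so that $C\sqrt{1+c}\le c/2$ for $c>C_0$. This proves the lemma when $c(z)>C_0$, because $g_*>0$ and $V_0+\Psi>0$.

*Bounded amplitudes.* Suppose that $c(z)\le C_0$. Abbreviate $M$, $\lambda$ and $G$ for their values at $(b(z),v)$. There is a norm, equivalent to the Euclidean norm with a uniform constant, in which
$$\|M\|\le\exp\big(2\pi[\lambda+\tfrac14(G_*-G)]\big).$$
Indeed, near the maximizer $M$ is hyperbolic, and we diagonalize it. Elsewhere $G_*-G\ge C^{-1}$, and we triangularize $M$ and rescale its off-diagonal entry.

Apply Lemma 7 to each of the $L$ periods in $I$, and then use (9). Apart from the last term in the statement, the quantity to be estimated is at most
$$g_*-\tfrac12(G_*-G)+\varepsilon_0\big(V-Y+P(n_0)/K\big)+C\operatorname{err}(z).$$
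Since $|y|^2\le P(\Theta)(1+Y)$, we have $C\operatorname{err}(z)\le\varepsilon_0(1+Y)P(K)/\Omega_1$. The last display is therefore at most
$$g_*-\tfrac12(G_*-G)+\varepsilon_0\big(V-\tfrac12Y+u/500\big).\tag{11}$$

We have $V\le\Xi$ for some $\Xi=P(\Theta)$. If $Y\ge2\Xi$ or $G_*-G\ge2\varepsilon_0\Xi$, then (11) is at most $g_*+\varepsilon_0u/500$, and we are done.

Otherwise $|y|\le P(\Theta)$, and Lemma 5 gives $|b(z)-b_*|\le P(K)/\Omega_1$. By (8) and the choice of $b_0$, it follows that $\big||\xi|^2-m\big|\le P(K)/\Omega_1$. Apply Lemma 6 and maximize the resulting quadratic expression over $\xi_0$. This gives
$$V\le V_0-D^2+R+P(n_0)/\Theta^2,\qquad R\le P(n_0)/\Theta .$$
Hence $V\le V_0+\Psi+u/200$, both when $D\le1$ and when $D>1$. Substitution in (11) finishes the proof. ∎

## 5 Bounds on the Second Moment

Lemmas 9 and 10 bound $\Lambda_\psi$ from above for disconnected systems and from below for connected systems. Together they prove Theorem 1(b) and (c). Put
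$$T=2\pi J,\qquad\bar\Lambda=g_*+\varepsilon_0(V_0+8/\Theta).$$
We divide time into *blocks* of length $T$, each consisting of $J/L$ windows.

Let $\mathbb E_0$ denote expectation when $\tilde z_l=\sigma_lW_l$, that is, when the drift is removed. Since $c_l=\mu_l^2/(2\sigma_l^2)$, Girsanov's theorem and Itô's formula give
$$\mathbb E\|\Phi(t)\|^2=\mathbb E_0\Big[\|\Phi(t)\|^2\exp\Big(-\int_0^tc(z(t'))\,dt'-\sum_l\frac{\mu_l|z_l(t)|^2}{2\sigma_l^2}+t\sum_l\mu_l\Big)\Big].\tag{12}$$

### 5.1 Disconnected Systems

**Lemma 9.** *If the constraint system is disconnected, then $\Lambda_\psi\le\bar\Lambda+1.1\,\varepsilon_0u$.*

*Proof.* Work under $\mathbb E_0$ and fix a block. Rescale the increments of the $W_l$ on this block to standard Brownian motions on $[0,1]$. Let $\mathcal H$ be the largest of their Hölder-$\frac14$ seminorms. By Fernique's theorem [6], there is an absolute constant $a_1>0$ with $\mathbb E_0e^{a_1\mathcal H^2}\le e^{P(n_0)}$.

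Define $X$ by $a_1\mathcal H^2=\varepsilon_0uTX$. The variables $X$ belonging to different blocks are independent. By (10), for $t,t'$ in the block,
$$|\tilde z_l(t)-\tilde z_l(t')|\le C\sqrt X\,\Big|\frac{t-t'}T\Big|^{1/4}\times\begin{cases}\delta&\text{for }\xi_1,\dots,\xi_4,\\ \delta^{-1/2}&\text{otherwise.}\end{cases}\tag{13}$$

On each window, allowing for the rotation of $\xi_4$,
$$\operatorname{osc}\le P(1/\delta)\sqrt X(L/J)^{1/4}+2\pi|z|L/J .$$
Also $1+|z|\le P(\Omega_1)\sqrt{1+c(z)}$. The last term in Lemma 8 is therefore at most
$$P(\Omega_2)\big(L^{-1}+(L/J)^{1/4}\big)(1+c(z)+X)\le\frac{\varepsilon_0u\,(1+c(z)+X)}{100(1+C_0)}.$$
When $c(z)>C_0$, the part proportional to $c(z)$ is absorbed by $-c(z)/4$.

Let $\bar\Psi$ be the average of $\Psi$ over the starting times of the windows in the block. Summing Lemma 8 over these windows gives
$$\frac1T\Big(2\log\|\Phi_{\rm block}\|-\int_{\rm block}c\Big)\le g_*+\varepsilon_0\big(V_0+\bar\Psi+0.02u+0.01uX\big).\tag{14}$$
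We claim that, for every path,
$$\bar\Psi\le8/\Theta+1.01u+\tfrac12uX.\tag{15}$$
Since $\Psi\le C/\Theta\le Cmu$, we may assume that $X\le2Cm$. There are two cases.

*Case 1: $D>\delta$ at some time $t'$ in the block.* The defect depends only on the moduli of the carriers. By (13), these change by at most $P(1/\delta)\tau^{1/4}$ within time $\tau T$. Hence $D\ge\delta/2$ at all times of the block within $\tau T$ of $t'$. These times include at least a fraction $\tau/2$ of the starting times. Thus
$$\bar\Psi\le C/\Theta-\tau\delta^2/16<0 .$$

*Case 2: $D\le\delta$ throughout the block.* Call a value $j$ *active* at time $t$ if $r_j(t)>\delta$. Each part has an active value, and no two active values conflict. Every selection of active values is therefore a solution, and any two such selections are joined by moves.

A value active at time $t$ is active at all nearby times. So the class of solutions obtained in this way, up to moves, is locally constant in $t$, and hence constant on the block. The system is disconnected, so either $r_+\le\delta$ throughout or $r_-\le\delta$ throughout.

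The moduli of $\xi_1,\dots,\xi_4$ are $1+O(\delta)$. By (13), for some $\theta_0$,
$$|\chi(t)|^2=2+2\cos(\theta_0+t/J)+O(P(n_0)\delta).$$
The cosine averages to zero over the starting times. We also have $r_\pm\le1+\delta$ and
$$\frac8{\Theta(1-1/(4m))}=\frac8\Theta+u.\tag{16}$$
Under either alternative, the average of $R$ is thus at most $8/\Theta+u+P(n_0)\delta u$. This proves (15).

Insert (15) into (14), exponentiate, and multiply over the blocks. By (12), independence and Lemma 1,
$$\Lambda_\psi\le\bar\Lambda+1.03\,\varepsilon_0u+\frac{P(n_0)}T+\sum_l\mu_l\le\bar\Lambda+1.1\,\varepsilon_0u .\qquad∎$$

### 5.2 Connected Systems

**Lemma 10.** *If the constraint system is connected, then $\Lambda_\psi\ge\bar\Lambda+1.2\,\varepsilon_0u$.*

*Proof.* We exhibit a favorable history and show that it is not too unlikely.

*The history.* Let $\theta=t/J$ modulo $2\pi$. Put $\hat\xi_1=\hat\xi_2=\hat\xi_3=1$ and $\hat\xi_4=e^{i\theta}$. Represent a solution by giving its values amplitude $1$ and all other values amplitude $0$.

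For $|\theta|\le\frac\pi2-\frac1{20}$, let $\hat\xi_5,\dots,\hat\xi_d$ represent the initial solution, which contains $+$. For $|\theta-\pi|\le\frac\pi2-\frac1{20}$, let them represent the final solution, which contains $-$. In the two remaining intervals perform the moves, forwards in one and backwards in the other. A move from $j$ to $j'$ turns $(\hat\xi_j,\hat\xi_{j'})$ from $(1,0)$ to $(0,1)$ along the unit circle. Then $D(\hat\xi)=0$ at all times. Finally put
$$\hat\xi_0=\frac{2\chi}{\Theta(1-r_+/(4m))}.$$

Define $z^\circ(t)$ by
$$v^\circ=r_*,\qquad\xi^\circ=\varsigma\hat\xi,\qquad y_q^\circ=w_qh_q(\xi^\circ),$$
where $\varsigma(t)>0$ is chosen so that $b(z^\circ)=b_*$. By (8), this condition reads
$$\kappa(m+|\hat\xi_0|^2)\varsigma^2+\varpi\varsigma^4=b_*-b_0,$$
where $\varpi$ and $d\varpi/d\theta$ are at most $P(K)/\Omega_1^2$. Hence
$$|\varsigma-1|+|d\varsigma/d\theta|\le P(n_0)/\Theta^2 .$$
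It follows that $c(z^\circ)\le C_0$ and $|dz^\circ/d\theta|\le P(n_0)$. For the couplers, the large weight $\Theta/(4m)$ is compensated by $\hat\xi_0=O(1/\Theta)$.

Along this path $Y=0$, and Lemma 6 gives $V(\xi^\circ)\ge V_0+R(\hat\xi)-P(n_0)/\Theta^2$. Here $|\chi(\hat\xi)|^2=2+2\cos\theta$, so $R(\hat\xi)\ge8(1+\cos\theta)/\Theta$. By (16), the excess is $u(1+\cos\theta)$ at the initial solution and at least $u$ at the final one. The average excess is therefore at least
$$\frac u{2\pi}\Big(2\big(\pi-\tfrac1{10}\big)+2\cos\tfrac1{20}\Big)>1.28\,u .$$
By (9), the time average of the cost satisfies
$$2\lambda_*-\langle c(z^\circ)\rangle\ge\bar\Lambda+1.27\,\varepsilon_0u.\tag{17}$$

*Its probability.* On the first block, modify $\tilde z^\circ$ so that it runs linearly from $0$ to $\tilde z^\circ(T)$. Let $\mathcal T_t$ be the event that every real component of $\tilde z-\tilde z^\circ$ stays within $1/L$ of zero up to time $t$.

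We use two standard facts. Translating a symmetric set by $h$ multiplies its Gaussian measure by at least $e^{-|h|^2/2}$, where $|h|$ is the Cameron–Martin norm [6]. Also, a standard Brownian motion stays in $[-r,r]$ up to time $t$ with probability at least $C^{-1}e^{-Ct/r^2}$.

By (10), the Cameron–Martin cost per unit time is at most
$$P(n_0)\big(\delta+\delta^{-2}\Theta^{-4}\big)\varepsilon_0u .$$
The second term comes from $\tilde\xi_1^\circ=\dots=\tilde\xi_4^\circ=\varsigma$. The cost of confinement per unit time is at most $CL^2\sum_l\sigma_l^2\le P(L)/J^2$. Thus
$$\liminf_{t\to\infty}\ t^{-1}\log\mathbb P_0(\mathcal T_t)\ge-0.01\,\varepsilon_0u .$$

*The growth along it.* On $\mathcal T_t$, apply Lemma 7 to each period $[2\pi k,2\pi(k+1)]$ after the first block, with $z=z^\circ(2\pi k)$. Then $|p|\le P(\Omega_2)/L$. Consecutive matrices $Q$ satisfy $Q_{k+1}Q_k^{-1}=I+O(P(\Omega_2)/J)$.

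Up to factors that are bounded and have bounded inverses, $\Phi(2\pi k)$ is therefore a product of matrices $M(b_*,r_*)+E_j$ with
$$\|E_j\|\le\epsilon:=\frac{P(K)}{\Omega_1^3}+\frac{P(\Omega_1)}{\Omega_2}+\frac{P(\Omega_2)}L .$$
The matrix $M(b_*,r_*)$ is fixed and hyperbolic. In its eigenbasis, each factor preserves the cone in which the unstable coordinate dominates. On that cone it multiplies the modulus of this coordinate by at least $e^{2\pi\lambda_*}-C\epsilon$. By the choice of parameters, $\|\Phi(2\pi k)\|^2$ grows at a rate of at least $2\lambda_*-0.01\,\varepsilon_0u$ per unit time, uniformly on $\mathcal T_t$.

On $\mathcal T_t$ we also have $|c(z)-c(z^\circ)|\le0.01\,\varepsilon_0u$, and the terms containing $|z_l(t)|^2$ in (12) are bounded. Restrict (12) to $\mathcal T_t$ and use (17) to obtain the lemma. ∎

### 5.3 Completion of the Reduction

*Proof of Theorem 1(b) and (c).* Using Lemma 5, compute a rational $\gamma>0$ within $0.01\,\varepsilon_0u$ of $\bar\Lambda+1.15\,\varepsilon_0u$. Put
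$$\omega_0^2=b_0+\gamma^2/4,\qquad\varrho=0.04\,\varepsilon_0u.$$
By Lemmas 9 and 10, $\Lambda\le-\varrho$ for a disconnected system and $\Lambda\ge\varrho$ for a connected one.

The filter has order $O(d^2)$, and all numerators and denominators are bounded by a fixed power of $d+\ell$. The construction therefore takes polynomial time when $\ell$ and the output are both written in binary, and also when both are written in unary. Lemma 4 and the closure of PSPACE under complement complete the proof. ∎

**Remark 1.** The variance of $f$ is at most $P(\Omega_2)/J$, and $J$ may be increased freely. So the hard instances can have arbitrarily small variance. Their difficulty comes from the long correlation time.

**Remark 2.** In [3] the forcing models an acceleration, whose power spectral density $S$ should satisfy $S(0)=S'(0)=0$. Theorem 1 holds under this restriction. Replace $f$ by $f-s_*$, where $\dot s_*=(f-s_*)/J$ and $s_*(0)=0$. This multiplies $S(\omega)$ by $\omega^2/(\omega^2+J^{-2})$ and adds $-s_*$ to the perturbation $p$.

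Each $f_z$ has mean zero on every window. Splitting the convolution that defines $s_*$ into windows therefore gives
$$\int|s_*|\le\sum_I\Big(\Big|\int_If\Big|+\frac{CL}J\int_I|f|\Big)\le P(\Omega_2)\sum_I|I|\Big(\operatorname{osc}+\frac LJ|z|\Big).$$
This is of the size already allowed for in Lemma 9. On $\mathcal T_t$, the same splitting gives $|s_*|\le P(\Omega_2)/L$, as required in Lemma 10.

## 6 Conclusions

Mean-square stability under colored noise can be decided with any prescribed margin, at any amplitude, by truncating the ladder hierarchy at an explicit level. Unless P = PSPACE, no method does this in polynomial time, even for the Mathieu equation. For a fixed filter order, the size of the truncation in Theorem 2 is polynomial in $N$, $\beta/\alpha$ and $\beta/\varrho$.

The lower bound is a worst-case statement, and the spectra that we construct are far from those met in practice. We have not treated the borderline case $\Lambda=0$ or almost sure stability.

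## Appendix A: Supplementary Material for §2

**Proof of Lemma 1.** We have
$$\|\Phi(t)^{\pm1}\|\le\exp\Big(\|A_0\|t+|\varepsilon|\,\|A_1\|\int_0^t|f|\Big).$$
For $t\ge1$, the integral has mean $O(t)$. It is also an $O(\sqrt t)$-Lipschitz function of the underlying Gaussian variables. By Gaussian concentration,
$$\Lambda(p)=\limsup t^{-1}\log\mathbb E\|\Phi(t)\|^p$$
is finite for all $p>0$, in each of the variants considered. It is convex in $p$, and hence continuous.

Hölder's inequality with an exponent close to $1$ now shows that a factor with uniformly bounded moments of all orders cannot increase the exponent. We may therefore add or remove time intervals of bounded length. This proves the claim about multiples.

The covariance of $s(t_0)$ tends to the positive definite matrix $\Sigma$. Given $q$, for large $t_0$ the law of $s(t_0)$ and the stationary law have densities in $L^q$ with respect to each other. Remove $[0,t_0]$, use the Markov property and Hölder's inequality, and let $q\to\infty$. ∎

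**Proof of Lemma 3.** Take $s$ stationary and let $\varphi$ be a polynomial. Each coefficient of $X^j\varphi$ equals the corresponding Hermite coefficient of
$$\mathbb E\big[\Phi(j\tau)^T(\mathcal W\varphi)(s(j\tau))\,\Phi(j\tau)\mid s(0)\big].\tag{18}$$
To see this, replace $\varepsilon$ by a complex number $\varepsilon'$ with $|\varepsilon'|\le|\varepsilon|$, keeping $\tau$ fixed. The estimates of Lemma 2 are uniform on this disc, and the coefficients of (18) are entire in $\varepsilon'$. Both sides have the same Dyson series, because a term of any given order is unaffected by the truncation once $k$ is large.

So every matrix element of $X^j$ between monomials is an expectation of a quadratic expression in $\Phi(j\tau)$, multiplied by polynomials in $s(0)$ and $s(j\tau)$. By Hölder's inequality and the continuity of $\Lambda(p)$, it grows at a rate of at most $e^{\tau\Lambda}$ per step.

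A nonzero eigenvalue of the compact operator $X$ is a pole of some such matrix element of the resolvent. Hence the spectral radius is at most $e^{\tau\Lambda}$. The reverse inequality holds because $\mathbb E[\Phi^T\Phi]$ is the constant coefficient of (18) for $\varphi=I$.

By (4), $\|X\|\le e$, so $\Lambda\le\beta$. Jensen's inequality and $\|\Phi\|^N\ge|\det\Phi|$ give $\Lambda\ge2\operatorname{tr}A_0/N\ge-\|\Gamma_0\|$. ∎

## Appendix B: Supplementary Material for §3

**Proof of Lemma 4.** Gopalan, Kolaitis, Maneva and Papadimitriou [10] proved that the following problem is PSPACE-complete. Given a 3-CNF formula and two satisfying assignments, decide whether they are joined by single-variable flips through satisfying assignments.

Given any CNF formula without tautological clauses, form a part {true, false} for each variable, and a part consisting of the literals of each clause. A literal conflicts with the value of its variable that falsifies it. A solution is then a satisfying assignment with a witness for each clause.

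Extend the two given assignments to an initial and a final solution. Add a part $\{+,\circ,-\}$. Let $+$ conflict with every value in the other parts that is outside the initial solution, and let $-$ do the same for the final solution.

Sequences of moves project to sequences of flips. Conversely, if both ends of a flip satisfy the formula, then every clause has a true literal in some other variable. We can switch the witnesses to those literals and then flip. A shortest sequence of flips has at most exponential length, which proves the first claim.

For the second claim, start with an arbitrary CNF formula and introduce variables $p,p'$. Replace each clause $\mathcal C$ by $\neg p\vee p'\vee\mathcal C$, and add the clause $p\vee\neg p'$. In both given assignments set all the old variables to false. Set $p=p'=$ false in the first and $p=p'=$ true in the second.

Any connecting sequence passes through $p=$ true, $p'=$ false, where the original formula must be satisfied. If that formula is satisfiable, a connecting sequence of linear length exists. ∎

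**Proof of Lemma 5.** Let $\Delta(b,r)$ be half the trace of the transfer matrix over $[0,\pi]$. It is entire and even in $r$. We have $\cosh(\pi\lambda)=\max\{1,|\Delta|\}$. The classical second-order expansion is
$$\Delta=\cos(\pi\sqrt b)+\frac{\pi r^2\sin(\pi\sqrt b)}{4\sqrt b\,(b-1)}+O(r^4),$$
locally uniformly in $b$, with a removable singularity at $b=1$.

The energy estimate gives $\lambda\le r/\sqrt b\le2r$. With $r=\zeta R$, it follows that $G/\zeta\le4R-R^2-b/8$. So $G\ge0$ requires $R\le4$ and $b\le32$.

In this range, if $b$ stays away from $1$, the expansion gives $|\Delta|\le1+O(r^4)$. Then $\lambda=O(\zeta^2)$, and $G<0$ for small $\zeta$. Near $b=1$,
$$\Delta+1=\frac{\pi^2}8\big((b-1)^2-r^2\big)+O\big(|b-1|^3+r^2|b-1|+r^4\big),$$
so $\lambda=0$ there when $|b-1|\ge5\zeta$.

It remains to consider $b=1+\zeta\beta$ with $|\beta|\le5$ and $R\le4$. The function $(\Delta+1)/\zeta^2$ is analytic in $(\zeta,\beta,R)$. As $\zeta\to0$,
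$$G/\zeta\longrightarrow\sqrt{(R^2-\beta^2)_+}-R^2-\tfrac18$$
uniformly, and with all derivatives near $(\beta,R)=(0,\frac12)$. That point is the unique maximizer of the limit. The maximum is nondegenerate and equals $\frac18$. For a sufficiently small fixed rational $\zeta$, this proves all the assertions except computability.

The function $\Delta$ and its derivatives can be evaluated to $k$ bits in polynomial time from the power series of the solutions. Newton's method, started from a fixed rational point near the nondegenerate maximizer, then computes $b_*$ and $G_*$. ∎

## Appendix C: Supplementary Material for §4

**Proof of Lemma 7.** The bounds on $\xi$, $v$ and $b(z)$ follow from (7) and (8). Write the three terms of (6) as $f_0,f_1,f_2$. Let
$$Z(t)=\sum_j\xi_je^{ik_j\Omega_1t},\qquad h(t)=\kappa\big(|Z|^2-|\xi|^2\big)=2\kappa\sum_q\operatorname{Re}(h_qe^{iq\Omega_1t}).$$
Let $\phi_1,\phi_2$ be the periodic functions of mean zero with
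$$\ddot\phi_1=-(f_1+h),\qquad\ddot\phi_2=-f_2,$$
and put $\phi=\phi_1+\phi_2$. Then
$$\dot\phi_2^2=\kappa|Z|^2-\kappa\operatorname{Re}(Z^2e^{2i\Omega_2t}),\qquad b(z)=b_0+\kappa|\xi|^2+\langle\dot\phi_1^2\rangle .$$
Put $\mathsf m=2\kappa\sum_q|h_q+Kq^2y_q|$. We have
$$|\dot\phi_1|\le\frac{\mathsf m}{\Omega_1},\qquad|\phi_1|\le\frac{\mathsf m}{\Omega_1^2},\qquad|\phi_2|\le\frac{P(n_0)}{\Omega_2},\qquad\mathsf m\le P(n_0)\min\{\Omega_1,\,1+K|y|\}.$$

In the variables $\big(e^{-\phi}\psi,\ e^{\phi}(\dot\psi-\dot\phi\psi)\big)$ the equation has coefficient matrix
$$\begin{pmatrix}0&e^{-2\phi}\\-(U+p)e^{2\phi}&0\end{pmatrix},\qquad U=b_0+f_0+\kappa|\xi|^2+\dot\phi_1^2+\big[2\dot\phi_1\dot\phi_2-\kappa\operatorname{Re}(Z^2e^{2i\Omega_2t})\big].$$
Let $Q(z)$ be this change of variables at $t=0$. By periodicity it is the same at $t=2\pi$, and it has the stated bounds.

First take $p=0$. Call the coefficient matrix $\mathsf A$, and let $\tilde{\mathsf A}$ be the coefficient matrix of $\ddot\psi+(b(z)+f_0)\psi=0$. Both have $L^1$ norm at most $C$, because $\langle\dot\phi_1^2\rangle$ and $\kappa|\xi|^2$ are bounded. We estimate $\mathsf Y(t)=\int_0^t(\mathsf A-\tilde{\mathsf A})$ term by term.

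- Replacing $e^{\pm2\phi_2}$ by $1$ costs $P(n_0)/\Omega_2$.
- The bracket in $U$, multiplied by $e^{2\phi_1}$, contributes at most $P(\Omega_1)/\Omega_2$ after one integration by parts.
- The factors $e^{\pm2\phi_1}-1$, multiplied by $1$ or by $b_0+f_0+\kappa|\xi|^2$, contribute at most $C(\mathsf m/\Omega_1^3+\mathsf m^2/\Omega_1^4)$. Here we integrate the term linear in $\phi_1$ by parts.
- The term $\dot\phi_1^2(e^{2\phi_1}-1)$ contributes at most $C\mathsf m^3/\Omega_1^4$.
- The term $\dot\phi_1^2-\langle\dot\phi_1^2\rangle$ has mean zero and period $2\pi/\Omega_1$, so it contributes at most $C\mathsf m^2/\Omega_1^3$.

Thus $\sup_t\|\mathsf Y(t)\|\le\operatorname{err}(z)$. The fundamental matrices $\mathsf F,\tilde{\mathsf F}$ of $\mathsf A,\tilde{\mathsf A}$ satisfy
$$\frac d{dt}\big(\tilde{\mathsf F}^{-1}(I-\mathsf Y)\mathsf F\big)=\tilde{\mathsf F}^{-1}(\tilde{\mathsf A}\mathsf Y-\mathsf Y\mathsf A)\mathsf F .$$
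They and their inverses are bounded by $C$. Integration gives the bound on $E$, with the constant absorbed in $P$.

For general $p$, write the fundamental matrix as $\mathsf F(t)(I+E_p(t))$. The second factor solves a linear equation whose coefficient has norm at most $C|p(t)|$. Gronwall's inequality gives the bound on $E_p$. ∎
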